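\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\slack}{\mathrm{sl}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\SI}{\textsc{SI}}
\newcommand{\DSCV}{\textsc{DiscVal}}
\newcommand{\ipar}[1]{\smallskip\noindent{\em #1}}
\newcommand{\bpar}[1]{\smallskip\noindent{\bf #1}}

\title{A Cube-root Exponent for Strategy Iteration on\\
Discounted-sum Games with Unary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a discounted-sum game, two players move a token along a finite graph with
integer weights. One of them maximizes the discounted sum of the weights seen,
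and the other minimizes it. Strategy iteration is the standard method for
solving such games. For $n$ vertices, weights of absolute value at most $W$, and
an arbitrary discount factor, Asadi, Chatterjee, Saona, and Svoboda bounded its
number of iterations by $n^{O(W^{1/4}\sqrt n)}$. For polynomially bounded
weights, later work gave the upper bound $n^{O(\sqrt n)}$ and the lower bound
$2^{\Omega(n^{1/4})}$. We show that the correct exponent is $1/3$. Strategy
iteration needs at most $n^{O(n^{1/3})}$ iterations when the weights are
polynomially bounded, and it can need $2^{\Omega(n^{1/3})}$ iterations when they
lie in $\{-1,0,1\}$. More generally, for every $W\le 2^n$, the logarithm of the
worst-case number of iterations is $(n\log 2W)^{1/3}+\log W$, up to a factor
$O(\log n)$.
\end{abstract}

\section{Introduction}

\ipar{Turn-based discounted-sum games.}
These games are played on a directed graph in which every vertex belongs to one
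of two players and every edge has an integer weight. The owner of the current
vertex picks the next edge, forever. Player~2 then pays player~1 the sum of the
weights, with the $i$-th weight multiplied by $\lambda^i$ for a discount factor
$\lambda<1$. This is the deterministic perfect-information case of Shapley's
model~\cite{Sha53}, and mean-payoff and parity games reduce to it~\cite{ZP96}.

\ipar{Value problem: complexity and algorithm.}
The classical way to compute the values of a game is strategy iteration (\SI),
which for one player is Howard's policy iteration~\cite{How60}. It evaluates the
current strategy of player~1 and then switches all player-1 vertices greedily.
The number of iterations is polynomial in the size of the graph and in
$1/(1-\lambda)$~\cite{Ye11,HMZ13}, but exponential in
general~\cite{Fri11,ZY26}. Recent preprints solve the value problem in
polynomial time by other methods~\cite{LXF26,Com26}. They do not bound the
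running time of \SI, which is the subject of this paper.

\ipar{Unary weights and open problem.}
The exponential examples use exponentially large weights. Asadi, Chatterjee,
Saona, and Svoboda~\cite{ACSS24} showed that small weights help: with $n$
vertices and weights bounded by $W$, \SI\ stops after $n^{O(W^{1/4}\sqrt n)}$
iterations, whatever the discount factor. The dependence on $W$ was later
improved~\cite{MK25,GGK25}, but the term $\sqrt n$ in the exponent remained.
Zhong and Ye~\cite{ZY26} proved the lower bound $2^{\Omega(n^{1/4})}$ for weights
of size $O(n)$. This left the true exponent between $1/4$ and $1/2$.

\ipar{Our result.}
The exponent is $1/3$. We prove that \SI\ makes at most
$W^{O(1)}\,n^{O((n\log_n(nW))^{1/3})}$ iterations, which is $n^{O(n^{1/3})}$ for
polynomially bounded weights. For every $W\le2^n$ we also give games on which it
makes $W^{\Omega(1)}\,2^{\Omega((n\log 2W)^{1/3})}$ iterations. The exponents of
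the two bounds differ by a factor $O(\log n)$, which we do not remove.

\ipar{Technical contributions.}
The earlier upper bounds compare entire plays. This leads to polynomials of
degree about $n$, and to the question of how close their roots can be to~$1$.
That approach cannot pass $\sqrt n$ (Remark~\ref{rem:barrier}). We instead cut
every play into pieces of length $\ell$ and group the plays by their cut
vertices, which gives about $n^{n/\ell}$ groups. Within a group, the payoffs that
matter to \SI\ are governed by polynomials of degree only $\ell+2$. A packing
argument bounds their number by $2^{\widetilde O(\sqrt\ell)}$, and the choice
$\ell\approx n^{2/3}$ balances the two counts. For the lower bound, we show that
paths of length $\ell$ with weights in $\{-1,0,1\}$ can imitate
$\Omega(\sqrt\ell)$ geometrically growing weights. A binary counter with $k$ bits
then fits in $O(k^3)$ vertices.

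\ipar{Related works.}
\begin{itemize}
\item {\em Discount thresholds.}
The proof in~\cite{ACSS24} finds a threshold above which the run of \SI\ no
longer depends on $\lambda$. Mukherjee and Kalyanakrishnan~\cite{MK25} obtained a
better threshold for one player. Gaubert, Grand-Cl\'ement, and Katz~\cite{GGK25}
did so for games, and brought in root bounds based on the Mahler measure, which
we also use. Further refinements appear in~\cite{AGGK26}.
\item {\em Lower bounds.}
Friedmann~\cite{Fri11} gave the exponential lower bound for two players. Our
counter is a simplified version of his: it uses his deceleration lane and his
cycles that take long to close. Zhong and Ye~\cite{ZY26} gave the exponential
lower bound for one player. They also imitate large weights by writing the
coefficients of polynomials along paths. Our gain over their bound comes from
the choice of the polynomials.
\item {\em Polynomials near $1$.}
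We rely on the root bound of Mignotte and Waldschmidt~\cite{MW94} and the
multiplicity bound of Borwein, Erd\'elyi, and K\'os~\cite{BEK99}. Algebraic
numbers of small measure very close to~$1$ were constructed by
Amoroso~\cite{Amo96} and Dubickas~\cite{Dub98}.
\end{itemize}

\section{Preliminaries}

\bpar{Turn-based games.}
A game is a directed graph $(V_1\sqcup V_2,E)$ with $n\ge2$ vertices and $m\le
n^2$ edges, in which every vertex has a successor. Player~$i$ moves at the
vertices of $V_i$. Each edge $e$ has an integer weight $r(e)$ with $|r(e)|\le W$,
where $W\ge1$ is an integer. Logarithms are binary unless another base is shown.

\bpar{Plays and payoffs.}
Fix $\lambda\in[0,1)$. Throughout, $\eps=1-\lambda$. A play is an infinite walk
with edges $e_0,e_1,\dots$, and its payoff is $\sum_{i\ge0}\lambda^ir(e_i)$.
Player~1 maximizes the payoff and player~2 minimizes it.

\bpar{Positional strategies and lassos.}
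A strategy selects one successor at each vertex of its player. A pair of
strategies and a starting vertex determine a play. This play is a \emph{lasso}:
a path of $p\ge0$ edges followed by the repetition of a cycle of $c\ge1$ edges,
where $p+c\le n$.

\bpar{Value and optimal strategies.}
For a real function $f$ on the vertices, let $(\calT f)(v)$ be the maximum (if
$v\in V_1$) or minimum (if $v\in V_2$) of $r(v,u)+\lambda f(u)$ over the
successors $u$ of $v$. For a player-1 strategy $\sigma$, define $\calT_\sigma$ in
the same way, allowing only $u=\sigma(v)$ at $v\in V_1$. Both operators are
monotone and are $\lambda$-contractions in the maximum norm. The following facts
are standard~\cite{Sha53}. The fixed point of $\calT$ is the value vector $\val$.
The fixed point $f_\sigma$ of $\calT_\sigma$ is the payoff vector of $\sigma$
against a best response of player~2, and one strategy of player~2 is a best
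response from all vertices. We have $f_\sigma\le\val$, and $\sigma$ is
\emph{optimal} if equality holds.

\bpar{Value problem.}
\DSCV\ is the problem of computing $\val$ from the game and $\lambda$.

\section{Overview of Results}

\bpar{Previous results.}
An iteration of \SI\ takes polynomial time, so we only count iterations. The
thresholds of~\cite{GGK25}, inserted into the argument of~\cite{ACSS24}, give the
best previous bound for polynomially bounded weights, namely $n^{O(\sqrt n)}$.
For constant weights this is also the bound of~\cite{ACSS24,MK25}.

\ipar{Lower bounds for \SI.}
For one player, Zhong and Ye~\cite{ZY26} obtain $2^{\Omega(n^{1/4})}$ iterations
with weights below $4n$, and $2^{\Omega((n/\log n)^{1/4})}$ iterations with
weights in $\{0,\dots,88\}$.

\bpar{Our results.}
We improve both sides.

\begin{theorem}[Main result]\label{thm:main}
For every discount factor, initial strategy, and way of breaking ties, \SI\
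solves \DSCV\ within
\[
W^{O(1)}\cdot n^{O\left((n\log_n(nW))^{1/3}\right)}
\]
iterations. In particular, $n^{O(n^{1/3})}$ iterations suffice if
$W\le n^{O(1)}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n$ be sufficiently large and $1\le W\le 2^n$. There are a game with $n$
vertices and weights bounded by $W$, a discount factor, and an initial strategy
for which \SI\ makes at least
\[
W^{\Omega(1)}\cdot 2^{\Omega\left((n\log 2W)^{1/3}\right)}
\]
iterations. This holds in each of the following settings.
\begin{enumerate}
\item The game has two players, and ties are broken in any way.
\item We have $W\ge44$, the game has one player and out-degree at most two, and a
tied vertex keeps its current edge.
\end{enumerate}
\end{theorem}

\begin{remark}[Implications]
All implied constants are absolute. Let $T(n,W)$ be the worst-case number of
iterations, and let $X=(n\log2W)^{1/3}+\log W$.
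\begin{itemize}
\item For all $W\le2^n$, we have $\Omega(X)\le\log T(n,W)\le O(X\log n)$. For
$W\ge n$, the factor $\log n$ improves to $(\log n)^{2/3}$.
\item For $W\le n^{O(1)}$, we have $T(n,W)=2^{n^{1/3+o(1)}}$.
\item For $\sqrt n\log n\le\log W\le n$, we have $T(n,W)=W^{\Theta(1)}$.
\item Adding a constant to all weights does not affect \SI. So item~2 gives
$2^{\Omega(n^{1/3})}$ iterations for the range $\{0,\dots,88\}$ considered
in~\cite{ZY26}.
\end{itemize}
\end{remark}

\ipar{Overview.}
Section~\ref{sec:poly} contains the results on polynomials.
Section~\ref{sec:upper} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Bounds on the values of polynomials with integer coefficients}
\label{sec:poly}

\bpar{Polynomials.}
Let $\calP(N,H)$ be the set of polynomials of degree at most $N$ whose
coefficients are integers of absolute value at most $H$. Define the Taylor
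coefficients $[P]_i$ by
\[
P(1-y)=\sum_{i\ge0}[P]_i\,y^i .
\]
The \emph{order} of $P\ne0$ is the least $j$ with $[P]_j\neq0$, that is, the
multiplicity of $1$ as a root. For $N,H\ge1$, let $\delta(N,H)$ be the minimum of
$|1-\alpha|$ over all complex roots $\alpha\ne1$ of nonzero members of
$\calP(N,H)$. The polynomial $x$ shows that $\delta(N,H)\le1$.

\bpar{Previous works.}
We use two known theorems. The first is a form of the bound of Mignotte and
Waldschmidt with unspecified constants. Its proof is short, and we include it.

\begin{theorem}[\cite{MW94}]\label{thm:mw}
Let $N\ge2$, $H\ge1$, and $\mu=\log((N+1)H)$. Then
$\log(1/\delta(N,H))=O\big(\sqrt{N\mu\log N}+\mu\big)$.
\end{theorem}

\begin{theorem}[\cite{BEK99}]\label{thm:bek}
There is an absolute constant $C$ such that every polynomial
$\sum_{i=0}^Nc_ix^i$ with all $|c_i|\le1$ and $c_0\ne0$ has order at most
$C\sqrt{N(1-\ln|c_0|)}$.
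\end{theorem}

\bpar{Our results.}
The next theorem describes how many different magnitudes these polynomials can
take close to~$1$. Its first part drives the upper bound for \SI, and its second
part drives the lower bound.

\begin{theorem}\label{thm:poly}
The following hold.
\begin{enumerate}
\item \emph{Packing.} Let $K=2(N+1)/\delta(N+1,6H)$, let $0<\eps<1/(16K^5)$, and
let $\eta>0$. Suppose that any two distinct members $P,P'$ of a set
$\mathcal S\subseteq\calP(N,H)$ satisfy
\[
\eta\le|P(1-\eps)-P'(1-\eps)|\le4\eta\eps^{-3}.
\]
Then $|\mathcal S|\le(K+1)^4$.
\item \emph{Many scales.} Let $\ell,W\ge1$ be integers and $L=\log2W$. There are
$s=\Omega(\max\{L,\sqrt{\ell L}\})$ polynomials
$P_0,\dots,P_{s-1}\in\calP(\ell-1,W)$, all of the same order $j$, such that
$[P_0]_j>0$ and $[P_{h+1}]_j\ge4[P_h]_j$ for $0\le h<s-1$.
\end{enumerate}
\end{theorem}

\subsection{Distance of a root from 1}

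\begin{proof}[Proof of Theorem~\ref{thm:mw}]
Let $\alpha\ne1$ be a root of a nonzero $P\in\calP(N,H)$, and put
$\rho=|1-\alpha|$. Let $b\prod_{i=1}^d(x-\alpha_i)$ be the minimal polynomial of
$\alpha=\alpha_1$ over $\mathbb Z$. It divides $P$ in $\mathbb Z[x]$. Hence
$d\le N$, and by Landau's inequality its Mahler measure
$M=|b|\prod_i\max\{1,|\alpha_i|\}$ is at most $(N+1)H=2^\mu$.

For an integer $R\ge2$, consider the Vandermonde determinant
\[
F(x)=\det(x^{pq})_{0\le p,q<R}=\prod_{0\le p<q<R}(x^q-x^p),
\]
of degree $D\le R^3$. Hadamard's inequality gives $|F|\le R^{R/2}$ on the unit
circle. By the maximum principle, $|F(z)|\le R^{R/2}\max\{1,|z|\}^D$ for all
complex $z$.

Suppose that $\rho\le1/R$. Then $\alpha\ne0$. Also, $\alpha$ is not a root of
unity of order below $R$, since such roots other than $1$ are at distance at
least $4/R$ from $1$. So $F(\alpha)\ne0$, and the resultant
$b^D\prod_iF(\alpha_i)$ is a nonzero integer. Each factor of $F(\alpha)$ has
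modulus at most $R\rho(1+\rho)^R\le3R\rho$. Therefore
\[
1\le(3R\rho)^{R(R-1)/2}\,R^{RN/2}\,M^{R^3}.
\]
Since $R(R-1)/2\ge R^2/4$, we obtain
\[
\log(1/\rho)\le\log(3R)+\frac{2N\log R}{R}+4R\mu .
\]
This inequality is trivial when $\rho>1/R$. Take
$R=2+\lfloor\sqrt{N\log N/\mu}\rfloor$. Then $R\le2+\sqrt N$, and the claim
follows.
\end{proof}

\subsection{Packing}

We first show that a root bound controls the Taylor coefficients of one
polynomial in terms of those of \emph{another}.

\begin{lemma}\label{lem:compare}
Let $K=2(N+1)/\delta(N+1,3H)$ and $R,S\in\calP(N,H)$. Suppose that $R$ has order
$j$ and $S$ has order at least $j$. Then $|[S]_{j+i}|\le K^{i+1}|[R]_j|$ for all
$i\ge0$.
\end{lemma}

\begin{proof}
Let $Q\in\calP(N+1,3H)$ have order $j$. Then
$Q(1-y)=[Q]_j\,y^j\prod_h(1-y/y_h)$, with at most $N+1$ factors and
$|y_h|\ge\delta(N+1,3H)$. Expanding the product gives
\[
|[Q]_{j+i+1}|\le(K/2)^{i+1}|[Q]_j| .
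\]
Apply this to $Q=R$ and to $Q=R+(1-x)S$. Both lie in $\calP(N+1,3H)$, both have
order $j$, and both have $j$-th Taylor coefficient $[R]_j$. Their Taylor
coefficients of index $j+i+1$ differ by $[S]_{j+i}$. Hence
$|[S]_{j+i}|\le2(K/2)^{i+1}|[R]_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}-(1)]
Assume $|\mathcal S|\ge2$. By a \emph{difference} we mean a polynomial $P-P'$
with distinct $P,P'\in\mathcal S$. Differences lie in $\calP(N,2H)$, so
Lemma~\ref{lem:compare} applies to them with the present $K$. Note that $K\ge2$,
so $K\eps\le1/2$ and $K^2\eps\le1/4$.

Let $R$ be a difference of least order $j$, and put $a=|[R]_j|$. The lemma with
$S=R$ gives
\[
4\eta\eps^{-3}\ge|R(1-\eps)|\ge
a\eps^j\Big(1-\sum_{i\ge1}K^{i+1}\eps^i\Big)\ge\frac{a\eps^j}{2}.
\]
A difference $S$ of order at least $j+4$ would then satisfy
\[
|S(1-\eps)|\le a\eps^j\sum_{i\ge4}K^{i+1}\eps^i
\le8\eta\eps^{-3}\cdot2K^5\eps^4<\eta,
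\]
which is excluded. So all members of $\mathcal S$ share their Taylor coefficients
of index below $j$, and each member is determined by those of index
$j,\dots,j+3$.

Now fix $h$, and consider members that share all Taylor coefficients of index
below $h$. Let $A$ be the set of their $h$-th Taylor coefficients. If $|A|\ge2$,
apply the lemma with $i=0$, taking $R$ from the closest pair in $A$ and $S$ from
the farthest pair. It shows that the diameter of $A$ is at most $K$ times its
smallest gap. Thus $|A|\le K+1$. Using this for $h=j,\dots,j+3$ gives
$|\mathcal S|\le(K+1)^4$.
\end{proof}

\subsection{Many scales}

\begin{proof}[Proof of Theorem~\ref{thm:poly}-(2)]
Consider the $(W+1)^\ell$ polynomials of degree below $\ell$ with coefficients in
$\{0,\dots,W\}$. The difference of two distinct ones lies in $\calP(\ell-1,W)$.
Divide it by $W$ and by the largest possible power of $x$, and apply
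Theorem~\ref{thm:bek}. This shows that its order is less than
\[
J=\min\big\{\ell,\ 1+\lfloor C\sqrt{\ell L}\rfloor\big\}.
\]
So each of the $(W+1)^\ell$ polynomials is determined by its first $J$ Taylor
coefficients. Reveal these coefficients one at a time. At some step there must be
at least $(W+1)^{\ell/J}$ possibilities. That is, there are $j<J$ and a family of
polynomials that share all Taylor coefficients of index below $j$, and whose
$j$-th Taylor coefficients form a set $A$ with $|A|\ge(W+1)^{\ell/J}$.

Put $s=\lceil\log_4|A|\rceil$ and $A_0=A$. Given $A_h$, cover its convex hull by
four closed intervals of equal length, and let $A_{h+1}$ be the largest of their
intersections with $A_h$. For $h<s$ we have $|A_h|\ge|A|/4^h>1$. Hence the
diameters of $A_0,\dots,A_{s-1}$ are positive, and each is at least four times
the next. Each diameter equals $[P-P']_j$ for two members $P,P'$ of the family.
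These polynomials $P-P'$ have order $j$, and we list them in reverse.

Finally, $\log_4(W+1)\ge L/4$, so $s\ge\ell L/(4J)$. The claim follows from
$J\le\ell$ and $J\le(C+1)\sqrt{\ell L}$.
\end{proof}

\begin{remark}\label{rem:barrier}
Apply Lemma~\ref{lem:compare} to $R=P_0$ and $S=P_{s-1}$. It gives
$4^{s-1}\le2(\ell+1)/\delta(\ell+1,3W)$. Hence $\delta(N,3)\le
2^{-\Omega(\sqrt N)}$ for large $N$. An iteration bound of the form
$1/\delta(\Theta(n),\Theta(W))$ therefore cannot be better than
$2^{\Omega(\sqrt n)}$.
\end{remark}

\section{Improved Analysis of Strategy Iteration}\label{sec:upper}

We recall the algorithm, split its run into at most $m$ phases, and bound the
length of a phase.

\subsection{Strategy Iteration Algorithm}

\SI\ starts from a player-1 strategy $\sigma^0$. Iteration $t=0,1,\dots$ has two
steps.
\begin{enumerate}
\item Compute a best response $\tau^t$ to $\sigma^t$ and the payoff vector
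$f_t=f_{\sigma^t}$.
\item At each $v\in V_1$, let $\sigma^{t+1}(v)$ be a successor $u$ that maximizes
$r(v,u)+\lambda f_t(u)$.
\end{enumerate}
We count the iterations in which $\sigma^t$ is not optimal. The usual tie rules
take the successor of least index, or keep the current successor when it is a
maximizer. With either rule, the strategy stops changing at most two iterations
later.

\subsection{Gaps and Phases}

The \emph{gap} at iteration $t$ is $g_t=\max_v(\val(v)-f_t(v))$. The \emph{slack}
of an edge is
\[
\slack(v,u)=r(v,u)+\lambda\,\val(u)-\val(v).
\]
The first \emph{phase} starts at iteration $0$. A phase that starts at iteration
$a$, with $g_a>0$, consists of the iterations $t\ge a$ with $g_t\ge\eps g_a$. The
next phase starts right after it, unless the gap is then zero. The following
lemma is the edge-elimination argument of~\cite{Ye11,HMZ13}.

\begin{lemma}\label{lem:phase}
We have $g_{t+1}\le\lambda g_t$, and every edge $e$ chosen by
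$(\sigma^t,\tau^t)$ has $|\slack(e)|\le g_t$. There are at most $m$ phases, and
each has at most $\eps^{-2}$ iterations.
\end{lemma}

\begin{proof}
By the choice of $\sigma^{t+1}$, we have
$\calT_{\sigma^{t+1}}f_t=\calT f_t\ge\calT_{\sigma^t}f_t=f_t$. Iterating the
monotone operator $\calT_{\sigma^{t+1}}$ gives $\calT f_t\le f_{t+1}\le\val$.
Since $\calT$ is a contraction with fixed point $\val$, we get
$g_{t+1}\le\lambda g_t$. So a phase has at most
$1+\eps^{-1}\ln(1/\eps)\le\eps^{-2}$ iterations.

Put $h=\val-f_t$, so that $0\le h\le g_t$. An edge $(v,u)$ chosen by
$(\sigma^t,\tau^t)$ satisfies $f_t(v)=r(v,u)+\lambda f_t(u)$. Hence
$\slack(v,u)=\lambda h(u)-h(v)$, which has absolute value at most $g_t$. Summing
along the play $e_0,e_1,\dots$ from $v$ gives
$h(v)=-\sum_i\lambda^i\slack(e_i)$. So some chosen edge has
$|\slack(e)|\ge\eps g_t$. If a phase starts at $t$, the gap is below $\eps g_t$
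in all later phases, and this edge is not chosen in any of them. Thus there are
at most $m$ phases.
\end{proof}

\subsection{Improved Time Complexity Analysis}

The next theorem reduces the analysis of \SI\ to polynomials whose degree we are
free to choose.

\begin{theorem}\label{thm:cut}
Let $\ell$ be an integer with $1\le\ell\le n$, and let
$K=2(\ell+3)/\delta(\ell+3,84n^4W)$. Then \SI\ makes at most
$m\,n^{n/\ell}(2nK)^{10}$ iterations.
\end{theorem}

\begin{proof}
If $\eps\ge(2nK)^{-5}$, the claim follows from Lemma~\ref{lem:phase}. Assume
$\eps<(2nK)^{-5}$. Fix a phase, and let $g$ be the gap at its start. It suffices
to show that the phase has at most $n^{n/\ell+4}(K+1)^4$ iterations.

\ipar{Step 1: types.}
For each iteration $t$ of the phase, pick a vertex $v_t$ with
$\val(v_t)-f_t(v_t)=g_t$. Consider the lasso of $(\sigma^t,\tau^t)$ from $v_t$,
with path length $p$ and cycle length $c$. Its \emph{cut positions} are $p$,
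$p+c$, and the multiples of $\ell$ in $[0,p+c)$. The \emph{type} of $t$ consists
of $p$, $c$, and the vertices of the lasso at the cut positions. Positions $p$
and $p+c$ carry the same vertex, so there are at most
$n^2\cdot n^{n/\ell+2}$ types.

Fix a type. We show that at most $(K+1)^4$ iterations have this type. They all
have the same starting vertex $v$. For two of them, $t<t'$, the difference
$f_{t'}(v)-f_t(v)=g_t-g_{t'}$ lies between $\eps g_t\ge\eps^2g$ and $g$. Since
$\eps\le1-\lambda^c\le1$, we get
\begin{equation}\label{eq:sep}
\eps^3g\le(1-\lambda^c)\big(f_{t'}(v)-f_t(v)\big)\le g .
\end{equation}

\ipar{Step 2: pieces.}
The cut positions divide the first $p+c$ edges of the lasso into at most $n$
pieces. Let the $i$-th piece start at position $o_i$ and have length
$\ell_i\le\ell$, so that $\sum_i\ell_i\le n$. For iteration $t$, let
$S_{t,i}\in\calP(\ell-1,W)$ be the polynomial whose coefficients are the
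successive weights of this piece, constant term first. Then
\begin{equation}\label{eq:lasso}
(1-\lambda^c)f_t(v)=\sum_iQ_i(\lambda)S_{t,i}(\lambda),
\qquad
Q_i(x)=\begin{cases}x^{o_i}-x^{o_i+c}&\text{if }o_i<p,\\
x^{o_i}&\text{otherwise.}\end{cases}
\end{equation}
The polynomials $Q_i$ depend only on the type and have degree at most $n$.

Suppose that the piece leads from $u$ to $u'$ along the edges
$e_0,\dots,e_{\ell_i-1}$. The definition of slack gives
\[
S_{t,i}(\lambda)=\val(u)-\lambda^{\ell_i}\val(u')
+\sum_{h<\ell_i}\lambda^h\,\slack(e_h).
\]
The vertices $u,u'$ depend only on the type, and each slack is at most $g$ in
absolute value by Lemma~\ref{lem:phase}. Therefore
\begin{equation}\label{eq:pieces}
\sum_i|S_{t',i}(\lambda)-S_{t,i}(\lambda)|\le\sum_i2\ell_ig\le2ng .
\end{equation}

\ipar{Step 3: lowering the degree.}
Let $\widetilde Q_i$ be the Taylor polynomial of $Q_i$ of degree $3$ at $1$. For
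a monomial $x^o$ with $o\le n$, this polynomial is
$\sum_{h\le3}\binom oh(x-1)^h$. The absolute values of its coefficients sum to at
most $7n^3$, and its error at $\lambda$ is at most $\binom o4\eps^4$. Hence
$|Q_i(\lambda)-\widetilde Q_i(\lambda)|\le n^4\eps^4/12$, and
\[
U_t=\sum_i\widetilde Q_i\,S_{t,i}\ \in\ \calP(\ell+2,\,14n^4W).
\]
By \eqref{eq:lasso}, \eqref{eq:pieces}, and $\eps\le n^{-5}$,
\begin{align*}
&\Big|(1-\lambda^c)\big(f_{t'}(v)-f_t(v)\big)
-\big(U_{t'}(\lambda)-U_t(\lambda)\big)\Big|\\
&\qquad=\Big|\sum_i\big(Q_i(\lambda)-\widetilde Q_i(\lambda)\big)
\big(S_{t',i}(\lambda)-S_{t,i}(\lambda)\big)\Big|
\le\frac{n^5\eps^4g}{6}\le\frac{\eps^3g}{2}.
\end{align*}
Together with \eqref{eq:sep}, this gives
\[
\eps^3g/2\le|U_{t'}(\lambda)-U_t(\lambda)|\le2g .
\]
So the polynomials $U_t$ are distinct, and they satisfy the hypothesis of
Theorem~\ref{thm:poly}-(1) with $N=\ell+2$, $H=14n^4W$, and $\eta=\eps^3g/2$.
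There are at most $(K+1)^4$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $w=\log_n(nW)\ge1$ and $\ell=\lceil(n^2/w)^{1/3}\rceil\le n$. We apply
Theorem~\ref{thm:mw} with $N=\ell+3$ and $H=84n^4W$, so that $\mu=O(w\log n)$.
It shows that the number $K$ of Theorem~\ref{thm:cut} is at most
$n^{O(\sqrt{\ell w}+w)}$. Moreover,
\[
n/\ell\le(nw)^{1/3},\qquad\sqrt{\ell w}\le(nw)^{1/3}+\sqrt w .
\]
The number of iterations is therefore at most $n^{O((nw)^{1/3}+w)}$. Since
$n^w=nW$, this is the stated bound.
\end{proof}

\section{Lower Bound for Strategy Iteration}\label{sec:lower}

We first build a counter with $O(k)$ nonzero weights, which may be any
sufficiently fast growing numbers. We then realize these weights by the
polynomials of Theorem~\ref{thm:poly}-(2).

\subsection{A Binary Counter}

\bpar{Weights.}
Let $k\ge1$, and let $w_0,\dots,w_{2k+2}$ be positive numbers with
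$w_{h+1}\ge4w_h$. Put
\[
\kappa=w_0,\qquad\gamma_p=w_{p+1}\ \ (0\le p\le k),\qquad
\beta_i=w_{k+2+i}\ \ (0\le i\le k).
\]
For $1\le p,i\le k$, these numbers satisfy
\begin{equation}\label{eq:weights}
k\kappa<\beta_0,\qquad\gamma_k+\kappa<\beta_0,\qquad
\gamma_p-\gamma_{p-1}>2\kappa,\qquad
2\beta_{i-1}+\sum_{1\le h<i}\beta_h<\beta_i .
\end{equation}

\bpar{Graph.}
The graph $\Gamma$ has the $6k+4$ vertices below. Player~2 owns the vertices
$d_i$, and player~1 owns all others. Weights are shown in brackets, and all other
weights are zero. We call $s_1,\dots,s_{k+1}$ the \emph{ports}, and $s_{k+1}$ the
\emph{sink}.

\begin{center}
\begin{tabular}{lll}
\toprule
Vertex & Range & Successors\\
\midrule
$s_{k+1}$ & & $s_{k+1}$\\
$s_i$ & $1\le i\le k$ & $d_i\ [-\beta_i]$\\
$d_i$ & $1\le i\le k$ & $b_i\ [\kappa]$,\quad $e_i\ [2\beta_i]$\\
$b_i$ & $1\le i\le k$ & $d_i$,\quad all ports,\quad $y_0,\dots,y_i$\\
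$e_i$ & $0\le i\le k$ & $s_{i+1},\dots,s_{k+1}$\\
$a_0$ & & $e_0\ [\beta_0]$\\
$a_p$ & $1\le p\le k$ & $a_{p-1}\ [-\kappa]$,\quad all ports\\
$y_p$ & $0\le p\le k$ & $a_p\ [\gamma_p]$\\
\bottomrule
\end{tabular}
\end{center}

Bit $i$ is \emph{closed} if $b_i$ chooses $d_i$, and \emph{open} otherwise.
Closing a bit forces player~2 to leave through $e_i$, which is a large gain for
player~1. To the greedy rule, however, this move seems to be worth only $\kappa$.
The lane formed by the vertices $a_p$ and $y_p$ postpones it by offering better
moves, and the lowest open bit runs out of such offers first.

\bpar{Strategies.}
Let $I$ be a proper subset of $\{1,\dots,k\}$, and let $z$ be the least element
of $\{1,\dots,k\}\setminus I$. For $0\le i\le k$, put
\[
\nu(i)=\min\{h\in I\cup\{k+1\}:h>i\},\qquad
B_i=\sum_{h\in I,\ h>i}\beta_h .
\]
The last inequality of \eqref{eq:weights} gives
\begin{equation}\label{eq:key}
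B_0+2\beta_{i-1}<B_{i-1}+\beta_i\qquad(1\le i\le k).
\end{equation}
For $0\le t\le z+2$, define the strategy $\sigma_{I,t}$ as follows.
\begin{itemize}
\item Each $e_i$ chooses $s_{\nu(i)}$.
\item For $p\ge1$, the vertex $a_p$ chooses $a_{p-1}$ if $p\le t$, and
$s_{\nu(0)}$ otherwise.
\item The closed bits are those in $I$ if $t\le z+1$, and those in $I\cup\{z\}$
if $t=z+2$.
\item For each open bit $i$, the vertex $b_i$ chooses $s_{\nu(0)}$ if $t=0$, and
$y_{t-1}$ otherwise.
\end{itemize}
Once $\sigma_{I,t}$ is fixed, the only simple cycles are the loop at the sink and
the cycles $b_i\to d_i\to b_i$ of the closed bits, which have weight $\kappa>0$.
The sink is reachable from every vertex. Let $\phi(v)$ be the least total weight
of a path from $v$ to the sink. The \emph{appeal} of an edge $(v,u)$ of $\Gamma$
is its weight plus $\phi(u)$.

Let $I^+=(I\setminus\{1,\dots,z-1\})\cup\{z\}$ be the binary successor of $I$.

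\begin{lemma}\label{lem:counter}
Under $\sigma_{I,t}$, every player-1 vertex has a unique edge of largest appeal.
These edges form $\sigma_{I,t+1}$ if $t\le z+1$. They form $\sigma_{I^+,0}$ if
$t=z+2$ and $I^+\ne\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
We first compute $\phi$. By downward induction on $i$, we have $\phi(e_i)=B_i$
for all $i$, and
\[
\phi(b_i)=\phi(d_i)=B_i+2\beta_i,\qquad\phi(s_i)=B_i+\beta_i
\qquad\text{for closed }i.
\]
Put $Y_{-1}=B_0$ and $Y_p=B_0+\beta_0-p\kappa+\gamma_p$ for $0\le p\le k$. By
\eqref{eq:weights},
\begin{equation}\label{eq:lane}
Y_{p-1}+\kappa<Y_p<B_0+2\beta_0-\kappa\qquad(0\le p\le k).
\end{equation}
For $p\le t$ we have $\phi(a_p)=B_0+\beta_0-p\kappa$ and $\phi(y_p)=Y_p$. For
$p>t$ we have $\phi(a_p)=B_0$ and $\phi(y_p)=B_0+\gamma_p<Y_0$.

Let bit $i$ be open. Then $\phi(b_i)=Y_{t-1}$ and $B_{i-1}=B_i$. By
\eqref{eq:lane} and \eqref{eq:key}, we have
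$Y_{t-1}+\kappa<B_0+2\beta_0<B_i+\beta_i$. Hence
\[
\phi(d_i)=Y_{t-1}+\kappa,\qquad\phi(s_i)<B_i\qquad\text{for open }i.
\]

\ipar{Case $t\le z+1$.}
For $h\in I$ we have $\phi(s_h)=B_{h-1}$, and the sink has value $0$. These
values strictly decrease with $h$, while an open port $s_h$ has value below
$B_h$. So $s_{\nu(i)}$ is the unique best port among $s_{i+1},\dots,s_{k+1}$, and
every $e_i$ keeps its choice. In particular, the best of all ports is
$s_{\nu(0)}$, with value $B_0$.

The edge from $a_p$ to $a_{p-1}$ has appeal $B_0+\beta_0-p\kappa>B_0$ if
$p\le t+1$, and appeal $B_0-\kappa$ otherwise. So $a_p$ chooses as in
$\sigma_{I,t+1}$.

For closed $i$, \eqref{eq:key} gives $\phi(d_i)=B_{i-1}+\beta_i>B_0+2\beta_0$.
This exceeds the value of every port and every $y_p$, so bit $i$ stays closed.

For open $i$ with $t\le i$, \eqref{eq:lane} shows that the unique best successor
of $b_i$ is $y_t$. The only other possibility is $i=z$ and $t=z+1$. Then the best
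of the ports and $y_0,\dots,y_z$ has value $Y_z$, while $\phi(d_z)=Y_z+\kappa$.
So bit $z$ closes.

\ipar{Case $t=z+2$.}
Now $\phi(s_z)=B_z+\beta_z$, which exceeds $B_0+2\beta_{z-1}$ by \eqref{eq:key}.
The other ports have value at most $B_0$. All $a_p$, all $y_p$, and all $d_i$
with $i$ open have value below $B_0+2\beta_0$. For $i<z$, bit $i$ is closed and
$\phi(d_i)\le B_0+\beta_{z-1}$. So $s_z$ is the unique best successor of every
$e_i$ and $b_i$ with $i<z$, of every $a_p$ with $p\ge1$, and of every $b_i$ with
$i$ open.

The vertices $e_i$ with $i\ge z$ have no edge to $s_z$, and they keep their
choices as in the first case. Bit $z$ stays closed because $\phi(d_z)>\phi(s_z)$.
A closed bit $i>z$ also stays closed, because \eqref{eq:key} gives
\[
\phi(s_z)\le B_0+\beta_{i-1}<B_{i-1}+\beta_i=\phi(d_i).
\]
These choices are those of $\sigma_{I^+,0}$.
\end{proof}

\subsection{Small Weights}

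\begin{proof}[Proof of Theorem~\ref{thm:lower}-(1)]
Put $L=\log2W\le n+1$ and $X=\max\{(nL)^{1/3},L\}$. If $X=L$, let $\ell=1$.
Otherwise let $\ell=\lceil(n^2/L)^{1/3}\rceil$. In both cases $\ell X\le2n$, and
Theorem~\ref{thm:poly}-(2) provides $\Omega(X)$ polynomials $P_h$ of a common
order $j$. Since $X\ge n^{1/3}$ is large, we can choose $k=\Omega(X)$ such that
there are at least $2k+3$ polynomials and $18k\ell\le n$.

Build $\Gamma$ with $w_h=[P_h]_j$. Replace each edge of weight $\pm w_h$ by a new
path of $\ell$ edges, whose weights are the coefficients of $\pm P_h$, constant
term first. Replace each edge of weight $2\beta_i$ by two such paths in series.
This uses $6k+2$ paths. The resulting game has at most
$6k+4+(6k+2)\ell\le18k\ell$ vertices, and its weights are bounded by $W$. We add
isolated loops to reach $n$ vertices. The new vertices have no choices, so the
strategies of the game are those of $\Gamma$.

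Fix the game and let $\eps\to0$. Since $P_h(\lambda)=\eps^j(w_h+O(\eps))$, a
fixed finite walk of total weight $\omega$ in $\Gamma$ has discounted sum
$\eps^j(\omega+O(\eps))$ in the game. Consider the lassos that are consistent
with $\sigma=\sigma_{I,t}$. If such a lasso reaches the sink with total weight
$\omega$, its payoff divided by $\eps^j$ tends to $\omega$. Otherwise it ends in
a cycle of weight $\kappa>0$, and its payoff divided by $\eps^j$ tends to
$+\infty$. Taking the minimum over the strategies of player~2 gives
\[
\eps^{-j}f_\sigma(v)\longrightarrow\phi(v)
\qquad\text{for every vertex $v$ of }\Gamma .
\]
So the quantities compared by \SI, divided by $\eps^j$, tend to the appeals. The
maximizers in Lemma~\ref{lem:counter} are unique, and there are finitely many
strategies. Hence, for all sufficiently small $\eps$, \SI\ makes exactly the
moves described in that lemma, and it meets no ties.

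Started from $\sigma_{\emptyset,0}$, \SI\ thus passes through $\sigma_{I,0}$,
$\sigma_{I,1}$, and $\sigma_{I,2}$ for all $2^k-1$ proper subsets $I$. None of
these strategies is optimal, since in each of them $b_z$ has a strictly improving
edge. So there are at least $3(2^k-1)\ge2^k=2^{\Omega(X)}$ iterations.
\end{proof}

\begin{remark}
The discount factor can be written with polynomially many bits. Every comparison
above is between two lassos, each possibly preceded by one edge. Such a payoff
has the form $P(\lambda)/(1-\lambda^c)$ with $P\in\calP(n,2W)$ and $c\le n$. The
comparison is therefore decided by the sign of a member of $\calP(2n,8W)$. As
in~\cite{ACSS24}, the run is the same for all $\eps<\delta(2n,8W)$, and
Theorem~\ref{thm:mw} bounds this quantity from below.
\end{remark}

\subsection{One Player}

For one player we use the counter of Zhong and Ye in place of $\Gamma$. The
following statement collects their construction (Section~2.1 of~\cite{ZY26}) and
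their binary counting lemma. We give the weights before the constant shift by
which they make them nonnegative.

\begin{theorem}[\cite{ZY26}]\label{thm:zy}
Let $d\ge3$ and $\theta=96d+16$. For $0\le i<d$, let $F_i,G_i\in\mathbb Z[x]$
have degree below $\ell$, with $F_0(x)>0$ for $x<1$ close to $1$. Suppose that
the limits $\mathsf f_i$ of $F_i/F_0$ and $\mathsf g_i$ of $G_i/F_0$ as $x\to1^-$
exist and satisfy
\[
\mathsf g_0\ge4\mathsf f_{d-1},\qquad
\mathsf f_i\ge2\mathsf f_{i-1},\quad\mathsf g_i\ge2\mathsf g_{i-1}
\quad(1\le i<d).
\]
Then there are a one-player game with at most $(67d+5)(\ell+1)$ vertices and
out-degree at most two, a discount factor, and an initial strategy on which \SI,
keeping the current edge in ties, makes $\Omega(2^d)$ iterations. Every weight is
an integer combination of coefficients of the polynomials $F_i$ and $\theta G_i$,
with multipliers whose absolute values sum to at most $44$.
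\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}-(2)]
Define $X$ and $\ell$ as in the proof of item~1. Apply
Theorem~\ref{thm:poly}-(2) with the coefficient bound $H=\lfloor W/44\rfloor\ge1$.
Since $\log2H=\Omega(\log2W)$, it still provides $\Omega(X)$ polynomials $P_h$.
Choose $d=\Omega(X)$ such that $(67d+5)(\ell+1)\le n$ and there are at least
$2d+q$ polynomials, where $q=\lceil\log_4\theta\rceil$. Put
\[
F_i=\theta P_i,\qquad G_i=P_{d+q+i}\qquad(0\le i<d).
\]
The limits in Theorem~\ref{thm:zy} are ratios of $j$-th Taylor coefficients. The
two sequences grow by a factor of at least $4$ at each step, and
$\mathsf g_0\ge4^{q+1}\mathsf f_{d-1}/\theta\ge4\mathsf f_{d-1}$. So the theorem
applies. All weights of its game are divisible by $\theta$. Dividing them by
$\theta$ does not change the run of \SI, and leaves integers of absolute value at
most $44H\le W$. After padding to $n$ vertices, we obtain a game with
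$2^{\Omega(X)}$ iterations.
\end{proof}

\section{Discussion and conclusion}

With polynomially bounded weights, the worst-case number of iterations of \SI\ is
$2^{n^{1/3+o(1)}}$, both for two players and for one. The same trade-off produces
the exponent $1/3$ in both directions. A game has room for $n/\ell$ pieces of
length $\ell$, and pieces of that length can distinguish about $\sqrt\ell$ scales
of weights.

We have not determined the logarithmic factor in the exponent. For $W=1$, our
bounds on $\log T(n,W)$ are $\Omega(n^{1/3})$ and $O(n^{1/3}\log n)$. For $W=n$,
they are $\Omega((n\log n)^{1/3})$ and $O(n^{1/3}\log n)$. Part of this gap is a
question about polynomials. By Theorem~\ref{thm:cut} with $\ell$ a large multiple
of $n^{2/3}$, a lower bound $n^{\Omega(n^{1/3})}$ for polynomially bounded
weights would imply $\log(1/\delta(N,N^{O(1)}))=\Omega(\sqrt N\log N)$. In other
words, it would show that the Mignotte--Waldschmidt bound is sharp in this range.
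We do not know whether that is so. We also do not know whether the factor
$n^{n/\ell}$ in Theorem~\ref{thm:cut} can be replaced by $2^{O(n/\ell)}$.

\end{document}
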